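\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\So}{\mathcal S^{\circ}}
\newcommand{\D}{\mathcal D}
\newcommand{\mm}{\boldsymbol m}
\newcommand{\ee}{\boldsymbol e}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\newcommand{\sa}{\mathbin{\ast'}}
\newcommand{\sbb}{\mathbin{\ast''}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\!\left(\begin{matrix}#3\\#4\end{matrix};#5\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
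\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A Schur--Szeg\H{o} theorem on the Hahn lattices]
{A Schur--Szeg\H{o} Theorem on the Hahn and Basic Hahn Lattices\\[0.4ex]
\mdseries\small Mesh, Interlacing, and a Confluence Scheme of Compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a composition theorem for polynomials on a finite lattice. Take two
polynomials of degree $n$ whose zeros lie in $[0,N]$ and are at least one unit
apart. Multiply their coefficients in the falling-factorial basis, normalizing
so that the polynomial with zeros $N,N-1,\dots,N-n+1$ is the identity. If
$N\ge 2n-2$, the result again has all its zeros in $[0,N]$, at least one unit
apart. The composition also preserves the order of the zeros, interlacing, and
Gelfand--Tsetlin branching. The same proof works on every geometric lattice.

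The composition theorems of Schur--Szeg\H{o}, Walsh, Lamprecht, and
Leake--Ryder for real zeros are all limits of this one statement. It also
characterizes the diagonal operators that preserve the lattice class by a
single test polynomial. The Hahn-like multiple orthogonal polynomials of
Ma\~nas are compositions of classical Hahn polynomials. This gives the
location, spacing, and interlacing of their zeros in explicit parameter
regions, including regions where the weights are positive but the factors have
Bernstein transforms with nonreal zeros.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Schur--Szeg\H{o} composition multiplies the coefficients of two polynomials
of degree $n$, normalized so that $(t-1)^n$ is the identity. It preserves
polynomials with zeros in $[0,1]$ \cite{Szego}, and Walsh proved the additive
counterpart \cite{Walsh}. These two operations are the finite free
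convolutions of \cite{MSS}. The first one concatenates the parameters of
hypergeometric polynomials, which makes it a basic tool for locating their
zeros \cite{MMP}.

Discrete versions replace real-rootedness by a lower bound on the spacing of
the zeros, called the mesh. Suffridge found such a theorem on the unit circle
\cite{Suffridge}, and Lamprecht found one for zeros separated by a fixed ratio
\cite{Lamprecht}; see \cite{MMPq} for its use with basic hypergeometric
polynomials. Br\"and\'en, Krasikov, and Shapiro developed a theory for zeros
at distance at least one \cite{BKS}, following work of Brenti \cite{Brenti}
and Fisk \cite{Fisk}. Their conjecture on the finite difference convolution
was proved by Leake and Ryder \cite{LR}. The convolutions of
\cite{Suffridge,Lamprecht,LR} commute with the shift of the lattice, so they
see no endpoint.

The Hahn lattice $\{0,\dots,N\}$ has two endpoints. Ma\~nas \cite{Manas}
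recently placed the Jacobi-like and Laguerre-like multiple orthogonal
polynomials of Wolfs \cite{Wolfs} in a confluence scheme with a Hahn-like
family at the top. One Meixner-like branch comes from each endpoint. That paper
gives explicit formulas, but it does not locate the zeros, and it leaves the AT
property open. The continuous polynomials in the scheme are multiplicative or
additive convolutions of one-weight polynomials. This suggests that the
convolutions themselves form a confluence scheme, with a composition theorem
on the Hahn lattice at the top.

We prove that theorem. For $p=\sum_kp_k\fall xk$ and $q=\sum_kq_k\fall xk$ of
degree $n$, set
\begin{equation}\label{eq:intro}
 p\ast q=\sum_{k=0}^n\frac{(-1)^{n-k}p_kq_k}{\binom nk\fall{(N-k)}{n-k}}\,\fall xk .
\end{equation}
If $N\ge2n-2$ and both factors have their zeros in $[0,N]$ with mesh at least
one, then so does $p\ast q$. Theorem~\ref{thm:main} gives the full statement,
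for linear and geometric lattices together. The Bernstein transform carries
\eqref{eq:intro} to the Schur--Szeg\H{o} composition. The classical theorem
does not apply there, because the transformed factors may have nonreal zeros
(Remark~\ref{rem:Bernstein}). Table~\ref{tab:scheme} lists the limits.

\begin{table}[htbp]
\centering\small
\begin{tabular}{lll}
\toprule
Limit as $N\to\infty$ & Resulting composition & Node in \cite{Manas}\\
\midrule
both factors dilated & Schur--Szeg\H{o} & Jacobi-like\\
one factor dilated & one lattice factor, one continuous factor & Meixner-II-like\\
both near the right endpoint & Leake--Ryder & Meixner-I-like\\
the same, followed by a dilation & Walsh & Laguerre-II-like, Hermite-like\\
right endpoint, geometric lattice & Lamprecht & \\
\bottomrule
\end{tabular}
\medskip
\caption{Confluences of the lattice composition.}
\label{tab:scheme}
\end{table}

From \cite{Lamprecht} and its streamlined form in \cite{LR} we take the idea of
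inducting on the degree while keeping track of the cone of polynomials that
interlace a given one. In those papers the induction closes because the
convolution commutes with the shift. Here it does not. Our reduction formula
produces two polynomials evaluated at different lattice points, and the two
polar derivatives behind them can both violate the mesh condition. The new
step, Lemma~\ref{lem:separation}, separates their zeros with an auxiliary
polynomial of degree $n-2$. That step needs $N\ge2n-2$. We have not proved the
theorem for $n-1<N<2n-2$.

Section~\ref{sec:statement} states the theorem.
Section~\ref{sec:reduction} derives the formulas that lower the degree, and
Section~\ref{sec:proof} carries out the induction.
Section~\ref{sec:confluences} treats the limits, and
Section~\ref{sec:Hahn} treats the Hahn-like polynomials.

\section{Notation and the composition theorem}\label{sec:statement}

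\subsection{The lattice and its Newton basis}

Fix $Q>0$. For real $y$, let $[y]=(Q^y-1)/(Q-1)$, with $[y]=y$ when $Q=1$.
Factorials $[k]!$ and binomial coefficients $\qbinom nk$ are built from these
numbers. The lattice shifts are the increasing affine maps
\[
 x^+=Qx+1,\qquad x^-=(x-1)/Q .
\]
They satisfy $[y]^\pm=[y\pm1]$ and $[y]^+-[y]=Q^y>0$. The case $Q=1$ is the
Hahn lattice, and $Q\ne1$ is the basic Hahn lattice up to an affine change of
variable.

Let $\PP_n$ be the space of real polynomials of degree at most $n$. Put
\[
 \varphi_k(x)=\prod_{j=0}^{k-1}(x-[j]),\qquad
 \D f(x)=\frac{f(x^+)-f(x)}{x^+-x}.
\]
Direct calculation gives
\begin{equation}\label{eq:basis}
\begin{aligned}
 x\varphi_k&=\varphi_{k+1}+[k]\varphi_k, &
 \D\varphi_k&=[k]\varphi_{k-1},\\
 x\varphi_k(x^-)&=Q^{-k}\varphi_{k+1}(x), &
 Q^{-k}\varphi_k(x^+)&=\varphi_k(x)+Q^{-1}\D\varphi_k(x).
\end{aligned}
\end{equation}
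Unless stated otherwise, $f_k$ denotes the coefficient of $\varphi_k$ in $f$.
Thus $f_k=\D^kf(0)/[k]!$. The zeros of a real-rooted polynomial are written
$z_1(f)\le z_2(f)\le\cdots$. For $q\in\PP_n$ with $n\ge1$, we write
$\dot q=\D q/[n]$; this is monic if $q$ is monic of degree $n$.

For real $N>n-1$, let $e_{n,N}(x)=\prod_{j=0}^{n-1}(x-[N-j])$. Since
$\D e_{n,N}=[n]e_{n-1,N-1}$, its coefficients are
\begin{equation}\label{eq:e}
 (e_{n,N})_k=(-1)^{n-k}\qbinom nk\prod_{j=k}^{n-1}[N-j]\ne0,\qquad 0\le k\le n.
\end{equation}

\begin{definition}[Lattice composition]
For $p,q\in\PP_n$, set
\[
 p\ast_{n,N}q=\sum_{k=0}^n\frac{p_kq_k}{(e_{n,N})_k}\,\varphi_k .
\]
\end{definition}

This operation is bilinear, commutative, and associative, with identity
$e_{n,N}$. The coefficients of $\varphi_n$ simply multiply. For $Q=1$ it is
\eqref{eq:intro}. We omit the subscripts when they are $(n,N)$.

\begin{definition}[Lattice classes]
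The class $\Sc_n(N)$ consists of the monic real-rooted polynomials $p$ of
degree $n$ with
\[
 0\le z_1(p),\qquad z_i(p)^+\le z_{i+1}(p)\quad(1\le i<n),\qquad z_n(p)\le[N].
\]
The strict class $\So_n(N)$ is defined by the strict inequalities. Both classes
equal $\{1\}$ when $n=0$. For real-rooted polynomials of equal degree, $p\le\tilde p$
means $z_i(p)\le z_i(\tilde p)$ for all $i$. If $\deg g=\deg p-1$, the
branching relation $g\prec p$ means
\[
 z_i(p)\le z_i(g)\le z_{i+1}(p)^-\qquad\text{for all }i.
\]
\end{definition}

In terms of the zeros, $\Sc_n(N)$ is a convex polytope with nonempty interior
$\So_n(N)$. For $Q=1$, the relation $\prec$ is Gelfand--Tsetlin interlacing in
shifted coordinates.

\subsection{The main result}

Call $(n,N)$ \emph{admissible} if $n\ge1$, $N>n-1$, and $N\ge2n-2$. The last
condition says that no zero of $e_{n,N}$ lies to the left of a zero of
$\varphi_n$.

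\begin{theorem}[Lattice composition theorem]\label{thm:main}
Let $Q>0$, let $(n,N)$ be admissible, and let $p,q\in\Sc_n(N)$. Put
$r=p\ast q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The polynomial $r$ belongs to $\Sc_n(N)$.
\item If $\tilde p\in\Sc_n(N)$ and $p\le\tilde p$, then $r\le\tilde p\ast q$.
In particular, $z_k(r)\le\min\{z_k(p),z_k(q)\}$ for every $k$.
\item If $\psi\in\PP_n$ and $\psi/p'\ge0$ at the zeros of $p$, then
$(\psi\ast q)/r'\ge0$ at the zeros of $r$.
\item If $g\in\Sc_{n-1}(N-1)$ and $g\prec p$, then
$g\ast_{n-1,N-1}\dot q\prec r$.
\end{enumerate}
\end{theorem}

Part (iii) is preservation of interlacing. The polynomial $\psi$ is not
required to satisfy any mesh condition.

\begin{corollary}[Diagonal preservers on a finite lattice]\label{cor:PS}
Let $(n,N)$ be admissible, and let $T\varphi_k=\lambda_k\varphi_k$ for
$0\le k\le n$, with $\lambda_n=1$. Then $T$ maps $\Sc_n(N)$ into itself if and
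only if $Te_{n,N}\in\Sc_n(N)$. In that case $T$ preserves the order $\le$ and
maps $\Sc_n(N')$ into itself whenever $n-1<N'\le N$.
\end{corollary}

\begin{proof}
We have $e_{n,N}\in\Sc_n(N)$ and $Tp=p\ast Te_{n,N}$. Apply
Theorem~\ref{thm:main}(i) and (ii).
\end{proof}

\begin{remark}[Both endpoints are needed]
Let $Q=1$, $n=2$, $p=(x-a)(x-a-1)$, and $q=(x-b)(x-b-1)$. The discriminant of
$p\ast q$ is
\[
 1+\frac{4ab\,(N-1-a)(N-1-b)}{N(N-1)^2}.
\]
For $0<a<N-1$, it is smaller than one as soon as $b<0$ or $b+1>N$. Hence the
interval $[0,N]$ cannot be enlarged for even one of the factors.
\end{remark}

\section{Reduction of the degree}\label{sec:reduction}

Throughout this section $N>n-1\ge0$ and $\sigma=N-n+1$. We abbreviate
$\ast_{n-1,N-1}$ by $\sa$ and $\ast_{n-1,N}$ by $\sbb$. For $q\in\PP_n$, define
the two polar derivatives
\begin{equation}\label{eq:polar}
 q^\flat(x)=Q^{n-1}x\,\D q(x^-)-[n]q(x),\qquad
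 q^\sharp(x)=[n]q(x)+([N]-x)\D q(x).
\end{equation}
By \eqref{eq:basis}, their coefficients are
\begin{equation}\label{eq:polarcoef}
 q^\flat_k=-[n-k]q_k,\qquad
 q^\sharp_k=Q^k\bigl([n-k]q_k+[N-k][k+1]q_{k+1}\bigr).
\end{equation}
Both polynomials therefore lie in $\PP_{n-1}$, and so does $q-x\dot q$.

\subsection{Algebraic identities}

\begin{lemma}[Reduction formulas]\label{lem:formulas}
Let $p,q\in\PP_n$ and $g,u\in\PP_{n-1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\D(p\ast q)=\D p\sa\dot q$.
\item With $G=g\sa\dot q$,
\begin{align}
 \bigl(xg(x^-)\bigr)\ast q&=xG(x^-),\label{eq:left}\\
 \bigl((x-[N])g\bigr)\ast q&=xG+g\sa(q-x\dot q).\label{eq:right}
\end{align}
\item With $A=u\sbb q^\flat$ and $C=u\sbb q^\sharp$, for every real $a$,
\begin{equation}\label{eq:pencil}
 [n][\sigma]\,u\ast q=A,\qquad
 [n][\sigma]\,\bigl((x-a)u\bigr)\ast q=(x-a)A(x)+xC(x^-).
\end{equation}
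\item With $F=u\sbb\dot q$ and $v=\D\bigl((x-[N+1])u\bigr)$,
\begin{equation}\label{eq:Ashift}
 \frac{A(x^+)}{[n]}=Q^{-1}F-u\sbb(q-x\dot q)-Q^{-1}\,v\sbb\dot q .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_k$, $\omega'_k$, and $\omega''_k$ be the reciprocals of the
coefficients of $e_{n,N}$, $e_{n-1,N-1}$, and $e_{n-1,N}$. For $0\le k<n$,
formula \eqref{eq:e} gives
\begin{equation}\label{eq:omega}
 \omega_{k+1}=\frac{[k+1]}{[n]}\,\omega'_k,\qquad
 \omega_k=-\frac{[n-k]}{[n][N-k]}\,\omega'_k
         =-\frac{[n-k]}{[n][\sigma]}\,\omega''_k .
\end{equation}
The first relation says that $\omega_{k+1}q_{k+1}=\omega'_k\dot q_k$. Together
with \eqref{eq:basis}, it proves (i) and \eqref{eq:left}.

The $k$-th coefficient of $(x-[N])g$ is $g_{k-1}-Q^k[N-k]g_k$. Hence the
$k$-th coefficient of the left side of \eqref{eq:right} is
\begin{equation}\label{eq:rightcoef}
 G_{k-1}+\frac{Q^k[n-k]}{[n]}\,\omega'_kg_kq_k .
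\end{equation}
On the right side it is
$G_{k-1}+[k]G_k+\omega'_kg_k(q_k-\dot q_{k-1}-[k]\dot q_k)$. The two agree
because $\dot q_{k-1}=[k]q_k/[n]$ and $[n]-[k]=Q^k[n-k]$.

The first identity in \eqref{eq:pencil} follows from \eqref{eq:polarcoef} and
\eqref{eq:omega}. The polynomial $[n][\sigma](xu)\ast q-xA$ vanishes at zero,
and its coefficient of $\varphi_{k+1}$ is
\[
 [n][\sigma]\,\omega_{k+1}u_kq_{k+1}-A_k
 =\omega''_ku_k\bigl([N-k][k+1]q_{k+1}+[n-k]q_k\bigr)=Q^{-k}C_k .
\]
By \eqref{eq:basis} this polynomial is $xC(x^-)$, which proves (iii).

For (iv), put $H=\bigl((x-[N+1])u\bigr)\ast_{n,N+1}q$. Apply (i),
\eqref{eq:right}, and \eqref{eq:rightcoef} with $N+1$ in place of $N$. They give
\[
 \D H=v\sbb\dot q,\qquad H=xF+u\sbb(q-x\dot q),\qquad
 H_k=F_{k-1}-Q^kA_k/[n].
\]
The last relation yields
$A/[n]=Q^{-1}xF(x^-)-\sum_kQ^{-k}H_k\varphi_k$. Replace $x$ by $x^+$ and use
the last identity in \eqref{eq:basis}. We obtain
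$A(x^+)/[n]=Q^{-1}x^+F-H-Q^{-1}\D H$, which is \eqref{eq:Ashift}.
\end{proof}

\subsection{Signs at the zeros}

We use the following consequence of the intermediate value theorem. Let $f$
and $\psi$ have degree $m$ and positive leading coefficients, and let $f$ have
simple real zeros. If $\psi/f'$ has one strict sign at all zeros of $f$, then
$\psi$ has simple real zeros, and for every $k$
\begin{equation}\label{eq:signrule}
 z_k(\psi)>z_k(f)\ \text{ if the sign is negative},\qquad
 z_k(\psi)<z_k(f)\ \text{ if it is positive}.
\end{equation}

\begin{lemma}[Signs of the derived polynomials]\label{lem:signs}
Let $q\in\So_n(N)$ have zeros $b_1<\dots<b_n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $q(b_i^+)/q'(b_i)>0>q(b_i^-)/q'(b_i)$.
\item We have $\dot q\in\So_{n-1}(N-1)$ and $\dot q\prec q$. Moreover,
$q/\dot q'<0$ at the zeros of $\dot q$.
\item Both $q^\flat/q'$ and $q^\sharp/q'$ are positive at every $b_i$. The
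polynomials $q^\flat$ and $q^\sharp$ have degree $n-1$ and positive leading
coefficients.
\item If $b_i>[n-1]$, then $q^\flat(b_i^+)/q'(b_i)>0$. If $b_i\le[\sigma]$,
then $q^\sharp(b_i^-)/q'(b_i)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only zero of $q$ in $[b_i^-,b_i^+]$ is $b_i$, which proves (i). It follows
that $\dot q(b_i)$ and $\dot q(b_i^-)$ both have the sign of $q'(b_i)$. Thus
$\dot q$ has one zero in each interval $(b_i,b_{i+1}^-)$, and (ii) follows.

The signs in (iii) now follow from \eqref{eq:polar} and $0<b_i<[N]$. The
coefficient of $x^{n-1}$ in $f\in\PP_{n-1}$ is $\sum_if(b_i)/q'(b_i)$, so both
leading coefficients are positive.

Finally, write $b_i=[y]$. Formula \eqref{eq:polar} gives
\[
 q^\flat(b_i^+)=-[n-1-y]\,q(b_i^+),\qquad
 q^\sharp(b_i^-)=\bigl([n]-[N-y+1]\bigr)\,q(b_i^-).
\]
Together with (i), these identities prove (iv).
\end{proof}

\section{Proof of the composition theorem}\label{sec:proof}

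We prove a strict form of the theorem by induction on $n$. Its three assertions
have to be carried together.

\begin{proposition}[Strict form]\label{prop:strict}
Let $(n,N)$ be admissible, let $p,q\in\So_n(N)$, and put $r=p\ast q$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $r\in\So_n(N)$.
\item Suppose that $\psi\in\PP_n$ and $\psi/p'\ge0$ at the zeros of $p$, with
strict inequality at least once. Then $(\psi\ast q)/r'>0$ at every zero of $r$.
\item Let $g\in\So_{n-1}(N-1)$ satisfy $g\prec p$, and put $G=g\sa\dot q$. Then
\[
 z_k(r)<z_k(G),\qquad z_k(G)^+<z_{k+1}(r),\qquad 1\le k<n.
\]
\end{enumerate}
\end{proposition}

By commutativity, (b) may be applied to either factor. It also holds with both
signs reversed.

For $n=1$, $p=x-a$, and $q=x-b$, we have $r=x-ab/[N]$ and $1\ast q=b/[N]>0$.
The proposition follows in this case. From now on let $n\ge2$, let $(n,N)$ be
admissible, and assume the proposition in degree $n-1$. Both $(n-1,N-1)$ and
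$(n-1,N)$ are admissible, so the hypothesis applies to $\sa$ and to $\sbb$.

\subsection{Separation of the two polar images}

\begin{lemma}[Separation]\label{lem:separation}
Let $u\in\So_{n-1}(N)$ and $q\in\So_n(N)$. Then $A=u\sbb q^\flat$ and
$C=u\sbb q^\sharp$ have degree $n-1$ and positive leading coefficients. Their
zeros $\alpha_k$ and $\gamma_k$ are real and satisfy
\begin{equation}\label{eq:separation}
 0<\alpha_1<\gamma_1^+<\alpha_2<\gamma_2^+<\dots<\alpha_{n-1}<\gamma_{n-1}^+ .
\end{equation}
\end{lemma}

\begin{proof}
The degrees and leading coefficients are given by Lemma~\ref{lem:signs}(iii).

\emph{The inequalities $\alpha_k<\gamma_k^+$.}
Since $\dot q\in\So_{n-1}(N-1)\subset\So_{n-1}(N)$, the polynomial
$F=u\sbb\dot q$ lies in $\So_{n-1}(N)$. Denote its zeros by $\phi_k$.

At the zeros of $\dot q$ we have $q^\sharp=[n]q$ and $q-x\dot q=q$, and there
$q/\dot q'<0$. By (b) in degree $n-1$,
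\begin{equation}\label{eq:twosigns}
 \frac{C(\phi_k)}{F'(\phi_k)}<0,\qquad
 \frac{\bigl(u\sbb(q-x\dot q)\bigr)(\phi_k)}{F'(\phi_k)}<0 .
\end{equation}
The first inequality and \eqref{eq:signrule} show that $C$ is real-rooted and
$\gamma_k>\phi_k$.

At a zero $y$ of $u$, the polynomial $v$ of Lemma~\ref{lem:formulas}(iv) takes
the value
\[
 v(y)=\frac{(y^+-[N+1])\,u(y^+)}{y^+-y}.
\]
Since $y<[N]$, Lemma~\ref{lem:signs}(i) gives $v(y)/u'(y)<0$. Applying (b) to
the other factor, we find $(v\sbb\dot q)(\phi_k)/F'(\phi_k)<0$. Insert this and
the second inequality of \eqref{eq:twosigns} in \eqref{eq:Ashift}. The result
is $A(\phi_k^+)/F'(\phi_k)>0$. Now \eqref{eq:signrule}, applied to $A(x^+)$,
shows that $A$ is real-rooted and
\[
 \alpha_k<\phi_k^+<\gamma_k^+ .
\]

\emph{The inequalities $0<\alpha_1$ and $\gamma_k^+<\alpha_{k+1}$.}
Let $b_1<\dots<b_n$ be the zeros of $q$. For $2\le i\le n-1$, define the number
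\[
 y_{i-1}=\begin{cases}b_i^-,&b_i\le[n-1],\\ b_i,&b_i>[n-1].\end{cases}
\]
The first case occurs for an initial range of indices. Therefore
$y_{i-1}^+<y_i$ for consecutive indices. If $n\ge3$, we also have $b_1<y_1$ and
$y_{n-2}^+<b_n$. Put
\[
 w=\prod_{i=1}^{n-2}(x-y_i),\qquad
 f^\flat=(x-b_1)\prod_{i=1}^{n-2}(x-y_i^+),\qquad
 f^\sharp=(x-b_n)\,w .
\]
These inequalities show that
\[
 w\in\So_{n-2}(N-1),\qquad f^\flat,f^\sharp\in\So_{n-1}(N),\qquad
 w\prec f^\flat,\qquad w\prec f^\sharp .
\]

The $i$-th zero of $f^\flat$ is $b_i$ or $b_i^+$, and the second possibility
occurs only if $b_i>[n-1]$. By Lemma~\ref{lem:signs}(iii) and (iv), $q^\flat$
has the sign $(-1)^{n-i}$ there. Hence $q^\flat/(f^\flat)'<0$ at all zeros of
$f^\flat$.

The $i$-th zero of $f^\sharp$ is $b_{i+1}$ or $b_{i+1}^-$, and the second
possibility occurs only if $b_{i+1}\le[n-1]$. Because $N\ge2n-2$, we have
$[n-1]\le[\sigma]$. The same lemma shows that $q^\sharp$ is zero or has the
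sign $(-1)^{n-i-1}$ there. Hence $q^\sharp/(f^\sharp)'\ge0$ at all zeros of
$f^\sharp$, and the inequality is strict at $b_n$.

By (a) and (b) in degree $n-1$ and by \eqref{eq:signrule},
\begin{equation}\label{eq:envelopes}
 \alpha_k>z_k(f^\flat\sbb u)>0,\qquad \gamma_k<z_k(f^\sharp\sbb u).
\end{equation}
This finishes the proof if $n=2$. For $n\ge3$, let $\xi_k$ be the zeros of
$w\ast_{n-2,N-1}\dot u$, where $\dot u=\D u/[n-1]$. Apply (c) in degree $n-1$
to $w\prec f^\sharp$ and to $w\prec f^\flat$. For $1\le k\le n-2$ it gives
\[
 z_k(f^\sharp\sbb u)<\xi_k,\qquad \xi_k^+<z_{k+1}(f^\flat\sbb u).
\]
Combining these with \eqref{eq:envelopes}, we obtain
$\gamma_k^+<\xi_k^+<\alpha_{k+1}$.
\end{proof}

\subsection{Completion of the induction}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
\emph{Simple real zeros and assertion \textup{(b)}.}
Let $a_1<\dots<a_n$ be the zeros of $p$. Fix $j$ and put
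$u=p/(x-a_j)\in\So_{n-1}(N)$. With $A$ and $C$ as in
Lemma~\ref{lem:separation}, define
\[
 \Phi(x)=x+\frac{xC(x^-)}{A(x)} .
\]
The numerator $xC(x^-)$ has zeros $0,\gamma_1^+,\dots,\gamma_{n-1}^+$. By
\eqref{eq:separation},
\[
 \Phi(x)=\kappa x+\kappa_0-\sum_{k=1}^{n-1}\frac{\mu_k}{x-\alpha_k},
 \qquad\kappa>0,\quad\mu_k>0 .
\]
Thus $\Phi'>0$, and $\Phi$ runs from $-\infty$ to $\infty$ on each of the $n$
intervals determined by its poles. Formula \eqref{eq:pencil} reads
$[n][\sigma]\,r=A\cdot(\Phi-a_j)$. Hence $r$ has $n$ simple real zeros, and at
each such zero $c$,
\begin{equation}\label{eq:Jacobian}
 \frac{(u\ast q)(c)}{r'(c)}=\frac1{\Phi'(c)}>0 .
\end{equation}
Lagrange interpolation gives, for some real $\lambda$,
\begin{equation}\label{eq:Lagrange}
 \psi=\lambda p+\sum_{j=1}^n\frac{\psi(a_j)}{p'(a_j)}\,\frac p{x-a_j}.
\end{equation}
So \eqref{eq:Jacobian} proves (b).

\emph{Monotonicity.}
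The left side of \eqref{eq:Jacobian} equals $\partial c/\partial a_j$. By
continuity, compositions of members of $\Sc_n(N)$ are real-rooted. Let
$\tilde p\in\Sc_n(N)$ satisfy $p\le\tilde p$ and $\tilde p\ne p$. The segment
joining their zero vectors lies in the strict class, except possibly for its
final point. Therefore
\begin{equation}\label{eq:monotone}
 z_k(p\ast q)<z_k(\tilde p\ast q)\qquad\text{for every }k .
\end{equation}
The inequalities are reversed if $\tilde p\le p$. The same statements hold for
the second factor.

\emph{Assertion \textup{(c)}.}
By the induction hypothesis, $G\in\So_{n-1}(N-1)$. Set
\[
 g^{\mathrm L}=Q^{n-1}xg(x^-),\qquad g^{\mathrm R}=(x-[N])g .
\]
Both polynomials lie in $\Sc_n(N)$, and neither equals $p$. The relation
$g\prec p$ gives $g^{\mathrm L}\le p\le g^{\mathrm R}$.

By \eqref{eq:left}, the zeros of $g^{\mathrm L}\ast q$ are $0$ and the numbers
$z_k(G)^+$. Thus \eqref{eq:monotone} yields
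\begin{equation}\label{eq:lower}
 z_1(r)>0,\qquad z_{k+1}(r)>z_k(G)^+ .
\end{equation}
Next put $H=g^{\mathrm R}\ast q$. By \eqref{eq:right}, $H$ agrees with
$g\sa(q-x\dot q)$ at the zeros of $G$. Lemma~\ref{lem:signs}(ii) and (b) in
degree $n-1$ show that $H/G'<0$ at these zeros. Since $H$ is monic of degree
$n$, it follows that $z_k(H)<z_k(G)<z_{k+1}(H)$. Hence
$z_k(r)<z_k(H)<z_k(G)$ by \eqref{eq:monotone}. This proves (c).

\emph{Assertion \textup{(a)}.}
By Lemma~\ref{lem:signs}(ii), we may take $g=\dot p$ in (c) and
\eqref{eq:lower}. This gives $z_1(r)>0$ and $z_k(r)^+<z_{k+1}(r)$. Finally,
$q\le e_{n,N}$ and $p\ast e_{n,N}=p$, so $z_n(r)<a_n<[N]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $p_*\in\So_n(N)$. Replace the zero vectors of $p$, $\tilde p$, and $q$ by
convex combinations with the zero vector of $p_*$. Replace that of $g$ by the
same combination with the zero vector of $\dot p_*$. The new polynomials are
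strict, and the relations $\le$ and $\prec$ are retained. For (iii), keep the
scalar coefficients in \eqref{eq:Lagrange} fixed. All four assertions follow
from Proposition~\ref{prop:strict} and \eqref{eq:monotone} on passing to the
limit. The bound in (ii) comes from comparing either factor with $e_{n,N}$.
\end{proof}

\section{Confluences of the composition}\label{sec:confluences}

We now verify Table~\ref{tab:scheme}. These limits are recorded to place
Theorem~\ref{thm:main} among other composition theorems, and one of them is
used in Section~\ref{sec:Hahn}. In each limit the degree is fixed and the level
tends to infinity, so admissibility is automatic.

\subsection{The Jacobi and left-endpoint limits}

Let $Q=1$, so that $\varphi_k=\fall xk$. For $f=\sum f^{(k)}t^k$ and
$h=\sum h^{(k)}t^k$ in $\PP_n$, the Schur--Szeg\H{o} composition is
\[
 f\boxtimes h=\sum_{k=0}^n(-1)^{n-k}\binom nk^{-1}f^{(k)}h^{(k)}t^k .
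\]

\begin{remark}[Bernstein form]\label{rem:Bernstein}
Put $\widehat p(t)=\sum_kp_kt^k/\fall{(N-k)}{n-k}$. For an integer $N\ge n$,
this is the Bernstein transform $\sum_jp(j)\binom Njt^j(1-t)^{N-j}$ divided by
$\fall Nn$. By \eqref{eq:intro},
$\widehat{p\ast q}=\widehat p\boxtimes\widehat q$. However,
$p=(x-1)(x-2)\in\Sc_2(4)$ has $\widehat p=t^2-\frac23t+\frac16$, whose zeros
are not real.
\end{remark}

Let $f$ be monic with zeros $0\le t_1\le\dots\le t_n\le1$. For $M>n-1$, the
monic polynomial $f_{[M]}$ with zeros $t_i(M-n+1)+i-1$ belongs to $\Sc_n(M)$.
As $M\to\infty$, we have $M^{-n}f_{[M]}(Mt)\to f(t)$, and hence
$(f_{[M]})_k/M^{n-k}\to f^{(k)}$.

If $h$ is a second polynomial of the same kind, then
\[
 M^{-n}\bigl(f_{[M]}\ast_{n,M}h_{[M]}\bigr)(Mt)\longrightarrow(f\boxtimes h)(t).
\]
This recovers the Schur--Szeg\H{o} theorem for zeros in $[0,1]$. If only one
factor is dilated, Theorem~\ref{thm:main}(i) and (ii) give
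\begin{equation}\label{eq:mixed}
 \lim_{M\to\infty}p\ast_{n,M}f_{[M]}
 =\sum_{k=0}^n(-1)^{n-k}\binom nk^{-1}p_kf^{(k)}\,\fall xk\in\Sc_n(N)
\end{equation}
for every $N>n-1$ and $p\in\Sc_n(N)$.

\subsection{The right-endpoint limits}

Keep $Q=1$, and write $\nabla P(y)=P(y)-P(y-1)$. The operator $\fall xs\nabla^s$
acts on $\fall xk$ by the factor $\fall ks$. Thus \eqref{eq:e} and the
Chu--Vandermonde sum give
\[
 p\ast e_{n,N-\delta}
 =\frac{\fall{(N-\delta)}n}{\fall Nn}\sum_{s=0}^n
 \frac{(\delta)_s}{s!\,\fall{(N-\delta)}s}\,\fall xs\,\nabla^sp .
\]
Put $x=N+y$ and $p(x)=P(y)$, so that $e_{n,N-\delta}(x)=(y+\delta)_n$. As
$N\to\infty$, the right side tends to $\sum_s(\delta)_s\nabla^sP(y)/s!$. The
polynomials $(y+\delta)_n$ span $\PP_n$. Consequently, for all $P,R\in\PP_n$,
\[
 \bigl(P(\,\cdot-N)\ast R(\,\cdot-N)\bigr)(N+y)\longrightarrow
 \frac1{n!}\sum_{s=0}^n\nabla^sP(y)\,\nabla^{n-s}R(0).
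\]
The limit is the finite difference convolution of \cite{BKS,LR}. By
Theorem~\ref{thm:main}, it preserves monic polynomials with nonpositive zeros
and mesh at least one. Translation removes the sign restriction and gives the
Leake--Ryder theorem in degree $n$. Rescaling the mesh to zero then gives
Walsh's theorem for real zeros.

Now let $Q>1$, fix $K$, and put $N=M+K$. Use the variable
$t=Q^{-M}(1+(Q-1)x)$, in which the shift is $t\mapsto Qt$. The class $\Sc_n(N)$
consists, up to a constant factor, of the polynomials with zeros in
$[Q^{-M},Q^K]$ and consecutive ratios at least $Q$. As $M\to\infty$, the monic
Newton basis $\prod_{j<k}(t-Q^{j-M})$ tends to $t^k$. The identity element
remains proportional to
\[
 \prod_{j=0}^{n-1}(1-Q^{j-K}t)=\sum_{k=0}^n\qbinom nkQ^{\binom k2}(-Q^{-K}t)^k .
\]
Up to a constant and a dilation, the limiting composition is therefore
\[
 \sum_{k=0}^n(-1)^k\qbinom nk^{-1}Q^{-\binom k2}f^{(k)}h^{(k)}t^k .
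\]
Since $K$ is arbitrary, it preserves polynomials of degree $n$ with positive
zeros and consecutive ratios at least $Q$. This is Lamprecht's theorem, in the
normalization of \cite{LR}.

\section{Zeros of the Hahn-like polynomials}\label{sec:Hahn}

In this section $Q=1$, $N$ is a positive integer, and there are $R\ge2$
weights. The Hahn-like weights $v_1,\dots,v_R$ on $\{0,\dots,N\}$ are
determined by
\begin{equation}\label{eq:moments}
 \sum_{x=0}^N\fall xs\,v_j(x)=\fall Ns\prod_{h=1}^R\frac{(A_h)_s}{(\beta_h+\delta_{h,j})_s},
 \qquad0\le s\le N .
\end{equation}
A multi-index $\mm=(m_1,\dots,m_R)$ is near the diagonal if its entries differ
by at most one. For such an index with $d=|\mm|\le N$, let $P_{\mm}$ be the
monic multiple of
\[
 \pFq{R+2}{R+1}{-d,-x,\beta_1+m_1,\dots,\beta_R+m_R}{-N,A_1,\dots,A_R}{1}.
\]
Under the assumption $0<A_h<\beta_h$, Ma\~nas \cite[Sections~3 and~4]{Manas}
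proves that the weights are positive and that
\begin{equation}\label{eq:orth}
 \sum_{x=0}^Nx^sP_{\mm}(x)v_j(x)=0,\qquad 0\le s<m_j,\quad1\le j\le R .
\end{equation}

\subsection{Factorization into Hahn polynomials}

Let $H_n^{a,b}$ be the monic multiple of ${}_3F_2(-n,b,-x;a,-N;1)$. It is the
Hahn polynomial with parameters $a-1$ and $b-a-n$ \cite[Section~9.5]{KLS}. Its
$k$-th coefficient is $(e_{n,N})_k(b)_k/(a)_k$, up to a factor independent of
$k$. Comparing coefficients gives
\begin{equation}\label{eq:factorization}
 P_{\mm}=H_d^{A_1,\beta_1+m_1}\ast_{d,N}\cdots\ast_{d,N}H_d^{A_R,\beta_R+m_R}.
\end{equation}
This is the lattice form of the parameter concatenation used in \cite{MMP}.

\begin{lemma}[Hahn factors]\label{lem:Hahn}
Let $(n,N)$ be admissible. Then $H_n^{a,b}\in\Sc_n(N)$ in each of the following
cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $a>0$ and $b-a>n-1$;
\item $n-1<-a\le-b$ and $N\le-b$.
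\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), ${}_2F_1(-n,b;a;t)$ is a Jacobi polynomial with parameters greater
than $-1$, so its zeros lie in $(0,1)$. Apply \eqref{eq:mixed} to its monic
multiple, with $p=e_{n,N}$. In case (ii), formula \eqref{eq:e} gives
$H_n^{a,b}=e_{n,N}\ast_{n,-b}e_{n,-a}$. Apply Theorem~\ref{thm:main}(i) and
(ii) at level $-b$.
\end{proof}

\subsection{Location, spacing, and interlacing}

The classical Hahn weight has a second positivity region, with both parameters
below $-N$. It is noted for one weight in \cite{Manas}. The next theorem allows
each parameter pair to lie in either region.

\begin{theorem}[Zeros of the Hahn-like polynomials]\label{thm:Hahn}
Let $\mm$ be near the diagonal, with $1\le d=|\mm|\le N/2$. Suppose that each
$h$ satisfies one of the two conditions
\[
 \textup{(B)}\quad 0<A_h<\beta_h+m_h-d,\qquad\qquad
 \textup{(H)}\quad A_h<1-N\ \text{ and }\ \beta_h<A_h-N .
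\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item The weights $v_j$ are strictly positive, and \eqref{eq:orth} holds.
\item The zeros of $P_{\mm}$ are real, lie in $[0,N]$, and are at least one
unit apart.
\item If $\mm+\ee_j$ is also near the diagonal, then $P_{\mm+\ee_j}$ has the
same properties, and
\[
 z_k(P_{\mm+\ee_j})\le z_k(P_{\mm})\le z_{k+1}(P_{\mm+\ee_j}),\qquad1\le k\le d .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $0\le y\le x\le N$, put
\[
 K_{a,b}(x,y)=\binom xy\frac{(a)_y(b-a)_{x-y}}{(b)_x},
\]
and put $K_{a,b}(x,y)=0$ for $y>x$. The Chu--Vandermonde sum gives
$\sum_yK_{a,b}(x,y)\fall ys=\fall xs(a)_s/(b)_s$. By \eqref{eq:moments}, $v_j$
is row $N$ of the product of the matrices $K_{A_h,\beta_h+\delta_{h,j}}$.

Under (B), all three Pochhammer symbols are positive. Under (H), their signs
are $(-1)^y$, $(-1)^{x-y}$, and $(-1)^x$. Thus each matrix is positive on and
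below its diagonal, and $v_j>0$. The identity \eqref{eq:orth} is rational in
the parameters, and no denominator vanishes under (B) or (H). It therefore
extends from the region $0<A_h<\beta_h$. This proves (i).

The pairs $(d,N)$ and $(d+1,N)$ are admissible. Since $R\ge2$, every entry
$\mu$ of the indices in (ii) and (iii) is at most $d$. Consider a Hahn factor
of degree $d$ or $d+1$, with $a=A_h$ and $b=\beta_h+\mu$. Under (B), we have
$b-a>d$, so Lemma~\ref{lem:Hahn}(i) applies. Under (H),
\[
 -a>N-1\ge d\ge\mu,\qquad -b>N-a-\mu\ge\max\{N,-a\},
\]
so Lemma~\ref{lem:Hahn}(ii) applies. By \eqref{eq:factorization} and
Theorem~\ref{thm:main}(i), we obtain $P_{\mm}\in\Sc_d(N)$ and
$P_{\mm+\ee_j}\in\Sc_{d+1}(N)$.

For the interlacing, let $q\in\Sc_{d+1}(N)$ be the composition of the factors
$H_{d+1}^{A_h,\beta_h+m_h}$ with $h\ne j$. Put
\[
 p=H_{d+1}^{A_j,\beta_j+m_j+1},\qquad \psi=H_d^{A_j,\beta_j+m_j}.
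\]
These are consecutive Hahn polynomials with the same parameters, $A_j-1$ and
$\beta_j+m_j-A_j-d$. Both parameters exceed $-1$ under (B), and both are less
than $-N$ under (H). In either case the polynomials are orthogonal for a
positive weight \cite[Section~9.5]{KLS}. Hence $\psi/p'>0$ at the zeros of $p$.

Now $p\ast_{d+1,N}q=P_{\mm+\ee_j}$, while $\psi\ast_{d+1,N}q$ is a nonzero
multiple of $P_{\mm}$. By Theorem~\ref{thm:main}(iii), the residues of
$P_{\mm}/P_{\mm+\ee_j}$ do not take opposite signs. This proves (iii).
\end{proof}

\begin{remark}[Region \textup{(H)} is not visible from the continuous side]
The Bernstein transform of $H_n^{a,b}$ is proportional to ${}_2F_1(-n,b;a;t)$.
For $b<a<-1$, it has nonreal zeros already when $n=2$. The classical
Schur--Szeg\H{o} theorem therefore does not apply to these factors.
\end{remark}

\section{Conclusions}

One composition theorem holds on the linear and geometric lattices with two
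endpoints. It preserves the interval, the mesh, the order of the zeros,
interlacing, and branching. The theorems of Schur--Szeg\H{o}, Walsh, Lamprecht,
and Leake--Ryder are its limits, and the two endpoints of the Hahn lattice
account for the multiplicative and additive branches of the scheme in
\cite{Manas}. For the Hahn-like polynomials it gives reality, spacing, and
interlacing of the zeros without using the AT property, which we do not
address.

The range $n-1<N<2n-2$ remains open. The hypothesis $N\ge2n-2$ enters at one
point, the sign of $q^\sharp$ at the zeros of $f^\sharp$ in
Lemma~\ref{lem:separation}. Without it, a zero of $q$ between $[\sigma]$ and
$[n-1]$ may satisfy neither inequality of Lemma~\ref{lem:signs}(iv). We know
no counterexample in that range, and we conjecture that
Theorem~\ref{thm:main} holds for every $N>n-1$.

\end{document}
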